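# Closing cusps with compact slabs: a short proof that volumes of ℚ-rank one spaces are Borel regulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Kuessner associate to an odd-dimensional ℚ-rank one locally symmetric space an element of $K_d(\overline{\mathbb Q})\otimes\mathbb Q$ whose Borel regulator is a fixed multiple of the volume. They assume that the cusp groups act unipotently in a given representation. We give a short proof that needs no such assumption. Each cusp is replaced by a rational multiple of a compact slab between two horospheres. The same coefficient cancels the boundary and restores the volume.

## 1. The theorem

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $X=G/K$ be its symmetric space, with dimension $d$, base point $o$ and volume form $\omega$. Group homology is always that of the underlying discrete group, with rational coefficients.

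The straight simplex $\operatorname{str}(x_0,\dots,x_k)$ is the geodesic cone with apex $x_k$ over $\operatorname{str}(x_0,\dots,x_{k-1})$. By van Est's theorem, in the explicit form of [Du], the continuous cohomology $H^d_c(G;\mathbb R)$ is a line. It is spanned by the class $v$ of the cocycle
$$\nu(g_0,\dots,g_d)=\int_{\operatorname{str}(g_0o,\dots,g_do)}\omega .$$
For odd $d$, let $b_d\in H^d_c(\mathrm{GL}_n(\mathbb C);\mathbb R)$ be the Borel class. A continuous representation $\rho:G\to \mathrm{GL}_n(\mathbb C)$ determines a real number $c_\rho$ by
$$\rho^*b_d=c_\rho\, v .$$
Thus $c_\rho$ depends only on $\rho$, and it is nonzero exactly when $\rho^*b_d\neq0$.

We consider lattices $\Gamma\subset G=\mathbf G(\mathbb R)^0$ of two types.

* **(A)** $\mathbf G$ is a connected semisimple ℚ-group of ℚ-rank one, and $\Gamma$ is commensurable with $G\cap\mathbf G(\mathbb Z)$. This is the definition of a ℚ-rank one lattice in [KKK]. Put $F=\mathbb Q$.
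* **(H)** $\mathbf G=\mathrm{SO}(d,1)$ with $d\ge3$, and $\Gamma$ is any nonuniform lattice, arithmetic or not. Put $F=\overline{\mathbb Q}\cap\mathbb R$.

In both cases put $N=\Gamma\backslash X$ and $\Lambda=G\cap\mathbf G(F)$.

**Theorem 1.** *Let $d$ be odd. For every continuous representation $\rho:G\to\mathrm{GL}_n(\mathbb C)$ there is an element $\gamma(N)\in K_d(\overline{\mathbb Q})\otimes\mathbb Q$ with*
$$\langle b_d,\gamma(N)\rangle=c_\rho\operatorname{Vol}(N).$$

We deduce this from a statement that involves no representation.

**Theorem 2.** *There is a class $\alpha\in H_d(\Lambda)$ with $\langle v,\alpha\rangle=\operatorname{Vol}(N)$.*

### Previous results

For hyperbolic 3-manifolds the result belongs to the theory of the Bloch invariant [DS, NY, CJ]. Goncharov [Go] proved it for odd-dimensional hyperbolic manifolds and the half-spin representations. Kuessner [Ku] treated arbitrary representations, for locally symmetric spaces that are compact or of real rank one.

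The main theorem of Kim, Kim and Kuessner [KKK, Theorem 7.2] is Theorem 1 for type (A), under two further hypotheses: $\rho^*b_d\ne0$, and $\rho$ maps every cusp group to a unipotent group.

The difficulty is that $H_d(N)=0$, so there is no fundamental class to push forward. The proofs in [Ku, §4] and [KKK, §§4–7] have three stages:

1. Cone off the cusps, in both the manifold and the classifying spaces, and compare the resulting chain complexes.
2. Extend the volume and Borel cocycles to ideal simplices. In [KKK] this takes a convergence estimate and a limiting Stokes argument.
3. Lift the coned-off class back to ordinary group homology. This is where unipotence is used.

The closest precedent for our argument is due to Emery [Em, §5]. For quasi-arithmetic hyperbolic lattices, he shows that the class of a cusp cross-section dies in the homology of the rational parabolic subgroup, because a dilation rescales it. Scaling arguments of this kind are classical in scissors congruence; see [DS]. Emery computes the volume with ideal simplices, following [NY].

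### What is new

We use a dilation to write down an explicit finite cycle, formula (4) below. Its boundary and its volume are both computed by counting sheets of finite covers. This replaces all three stages above. The proof uses no ideal simplices, completed classifying spaces, convergence estimates, or homology of unipotent groups.

The unipotence hypothesis also disappears. This matters: §6 shows that the two hypotheses of [KKK, Theorem 7.2] together force $X$ to be real hyperbolic, whereas Theorem 1 gives nonzero classes in higher real rank too.

## 2. Cusps and dilations

We may conjugate $\Gamma$. We may also pass to a subgroup of finite index and divide the resulting class by the index. So we assume that **$\Gamma$ is torsion-free and contained in $\Lambda$**. This uses Selberg's lemma. In case (H) it also uses the standard consequence of rigidity that $\Gamma$ has a conjugate with algebraic entries ([GR]; for $d=3$ see also [MR, §§3.1–3.2]).

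We quote the usual description of the ends of $N$. See [Bo, §17] and [BJ, §III.2] for (A), and [GR] for (H).

> There are finitely many closed horoballs $B_i\subset X$ with the following properties. Let $P_i\subset G$ be the stabilizer of the centre of $B_i$. Then $\Gamma_i=\Gamma\cap P_i$ preserves $B_i$, and the cusps $C_i=\Gamma_i\backslash B_i$ embed disjointly in $N$. Removing their interiors leaves a compact manifold $M$ with boundary $\bigsqcup_i\Gamma_i\backslash\partial B_i$.
>
> In case (A), $P_i=G\cap\mathbf P_i(\mathbb R)$ for a minimal parabolic ℚ-subgroup $\mathbf P_i$, and
> $$B_i=\{p\,o:\ p\in P_i,\ |\chi_i(p)|\ge t_i\}$$
> for some $t_i>0$. Here $\chi_i(p)$ is the determinant of $\operatorname{Ad}p$ on the Lie algebra $\mathfrak u_i$ of the unipotent radical $\mathbf U_i$.
>
> In case (H), put the centre of $B_i$ at $\infty$ in the upper half-space. Then a lattice of translations has finite index in $\Gamma_i$.

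**Lemma 3.** *For each $i$ there is $g_i\in\Lambda\cap P_i$ such that $g_iB_i\subset\operatorname{int}B_i$ and $g_i\Gamma_ig_i^{-1}$ is commensurable with $\Gamma_i$.*

*Proof.* (A) The group $\mathbf P_i$ contains a maximal ℚ-split torus. This torus is one-dimensional, and its weights on $\mathfrak u_i$ are the positive ℚ-roots. Hence there is a ℚ-homomorphism $\mu:\mathbb G_m\to\mathbf P_i$ with $\chi_i(\mu(t))=t^k$ and $k>0$.

Take $g_i=\mu(2)$. It lies in $G$ because $\mu(\mathbb R_{>0})$ is connected. Applying it to $B_i$ replaces $t_i$ by $2^kt_i$. Like every element of $\mathbf G(\mathbb Q)$, it commensurates the arithmetic group $\Gamma$. Since it lies in $P_i$, it also commensurates $\Gamma\cap P_i$.

(H) Let $u\in\Gamma_i$ be a nontrivial translation. In $\mathbb R^{d,1}$, the centre of $B_i$ is the null line $\operatorname{im}(u-1)^2$, so it is spanned by a vector $e\in F^{d+1}$. Choose a null vector $f\in F^{d+1}$ not proportional to $e$. Define $g_i\in\Lambda$ by $e\mapsto2e$, $f\mapsto f/2$, and the identity on $\{e,f\}^\perp$.

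In the upper half-space with $e$ at $\infty$ and $f$ at $0$, this is the map $x\mapsto2x$. It moves $B_i$ into its interior and conjugates the translation lattice $T\subset\Gamma_i$ to $2T$. ∎

## 3. Labelled chains

This section is the usual passage from compact manifolds to group homology, arranged so that pieces with different fundamental groups can be added.

A *labelled $k$-simplex* is a tuple $s=(\sigma;\lambda_0,\dots,\lambda_k)$. Here $\sigma:\Delta^k\to X$ is smooth, and $\lambda_j\in\Lambda$ is an arbitrary label on the $j$-th vertex. Faces inherit their labels. The group $\Lambda$ acts on the left on all entries at once. Let $L_*$ be the rational chain complex whose basis is the set of $\Lambda$-orbits of labelled simplices.

Forgetting $\sigma$ gives a chain map $\phi$ from $L_*$ to the homogeneous bar complex, which computes $H_*(\Lambda)$. Integrating $\omega$ over $\sigma$ gives a linear form $\operatorname{vol}:L_d\to\mathbb R$.

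**Lemma 4.** *If $z\in L_d$ is a cycle, then $\langle v,[\phi z]\rangle=\operatorname{vol}(z)$.*

*Proof.* For a labelled $k$-simplex $s$, let $h_s:[0,1]\times\Delta^k\to X$ be the geodesic homotopy from $\sigma$ to $\operatorname{str}(\lambda_0o,\dots,\lambda_ko)$. This is a Lipschitz map on a compact prism. Its construction commutes with the action of $\Lambda$ and with passage to faces.

For $k=d-1$, the formula $\varepsilon(s)=\int h_s^*\omega$ therefore defines a linear form on $L_{d-1}$. For $k=d$, Stokes' theorem and $d\omega=0$ give
$$\nu(\phi s)-\operatorname{vol}(s)=\varepsilon(\partial s).$$
Extend linearly and use $\partial z=0$. ∎

Let $\Theta\subset\Lambda$ be discrete and torsion-free. Let $Y\subset X$ be an oriented submanifold, possibly with boundary. Suppose that $\Theta$ preserves $Y$ and its orientation, and that $\Theta\backslash Y$ is compact. A *marking* of $(\Theta,Y)$ consists of:

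* a smooth triangulation of $\Theta\backslash Y$, lifted to $Y$;
* a $\Theta$-equivariant map of sets $\ell:Y\to\Lambda$, with no continuity required.

Markings exist, and every marking of $(\Theta,\partial Y)$ extends to $(\Theta,Y)$. For $\ell$, this holds because $\Theta$ acts freely, so we may choose one value on each orbit. For the triangulation, it is the theorem that smooth manifolds have smooth triangulations, and that one given on the boundary extends [Mu, Theorem 10.6].

A marking defines a chain $c(\Theta,Y)\in L_{\dim Y}$, as follows. Take the top-dimensional simplices of the barycentric subdivision of $\Theta\backslash Y$, with the usual ordering of barycentres by dimension. Lift each to $Y$, label its vertices by $\ell$, and add the results with their orientation signs. The choice of lifts does not matter, since $L_*$ is spanned by orbits.

Three rules follow directly.

* **Boundary.** We have $\partial c(\Theta,Y)=c(\Theta,\partial Y)$, because interior faces cancel in pairs.
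* **Covering.** If $\Theta'\subset\Theta$ has finite index and we keep the marking, then $c(\Theta',Y)=[\Theta:\Theta']\,c(\Theta,Y)$. Indeed, each term is repeated $[\Theta:\Theta']$ times.
* **Translation.** For $g\in\Lambda$, transport the orientation and the marking to $gY$, labelling $gy$ by $g\ell(y)$. Then $c(g\Theta g^{-1},gY)=c(\Theta,Y)$, because corresponding terms lie in the same $\Lambda$-orbit.

## 4. Proof of Theorem 2

Let $\widetilde M\subset X$ be the preimage of $M$. Orient $H_i=\partial B_i$ as part of $\partial\widetilde M$. Choose a marking of $(\Gamma,\widetilde M)$. It restricts to a marking of each $(\Gamma_i,H_i)$. The chains $m=c(\Gamma,\widetilde M)$ and $e_i=c(\Gamma_i,H_i)$ satisfy
$$\partial m=\sum_ie_i,\qquad \operatorname{vol}(m)=\operatorname{Vol}(M).\tag{1}$$

With $g_i$ as in Lemma 3, put
$$\Theta_i=\Gamma_i\cap g_i\Gamma_ig_i^{-1},\qquad p_i=[\Gamma_i:\Theta_i],\qquad q_i=[g_i\Gamma_ig_i^{-1}:\Theta_i].$$
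Both indices are finite. The group $\Theta_i$ preserves $B_i$ and $g_iB_i$, so it preserves the slab
$$S_i=B_i\smallsetminus\operatorname{int}(g_iB_i).$$
The geodesics running to the centre of $B_i$ identify $\Theta_i\backslash S_i$ with $(\Theta_i\backslash H_i)\times[0,1]$, which is compact. The oriented boundary of $S_i$ is $g_iH_i-H_i$.

Keep the marking on $H_i$, and transport it by $g_i$ to $g_iH_i$. The first marking is equivariant for $\Gamma_i$ and the second for $g_i\Gamma_ig_i^{-1}$, so both are equivariant for $\Theta_i$. Extend them to a marking of $(\Theta_i,S_i)$, and put $w_i=c(\Theta_i,S_i)$. The three rules give
$$\partial w_i=q_i\,c(g_i\Gamma_ig_i^{-1},g_iH_i)-p_i\,c(\Gamma_i,H_i)=-(p_i-q_i)\,e_i.\tag{2}$$

The same count gives the volume. The space $\Theta_i\backslash B_i$ is a $p_i$-fold cover of $C_i$. The space $\Theta_i\backslash g_iB_i$ is a $q_i$-fold cover of $g_i\Gamma_ig_i^{-1}\backslash g_iB_i$, which is isometric to $C_i$. Since $\operatorname{Vol}(C_i)\le\operatorname{Vol}(N)<\infty$, we may subtract:
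$$\operatorname{vol}(w_i)=\operatorname{Vol}(\Theta_i\backslash S_i)=(p_i-q_i)\operatorname{Vol}(C_i).\tag{3}$$
The slab has positive volume, so (3) also shows that $p_i>q_i$.

Now define
$$\boxed{\;z=m+\sum_i\frac{w_i}{p_i-q_i}\;}\tag{4}$$
By (1) and (2), $\partial z=0$. By (1) and (3),
$$\operatorname{vol}(z)=\operatorname{Vol}(M)+\sum_i\operatorname{Vol}(C_i)=\operatorname{Vol}(N).$$
By Lemma 4, the class $\alpha=[\phi z]$ satisfies $\langle v,\alpha\rangle=\operatorname{Vol}(N)$. ∎

*Example.* For a hyperbolic cusp $(\mathbb R^{d-1}/T)\times[1,\infty)$, the compact slab is $(\mathbb R^{d-1}/2T)\times[1,2]$. Its bottom covers the cusp torus $p=2^{d-1}$ times. Its top is isometric to the cusp torus, so $q=1$.

## 5. Proof of Theorem 1

The rest is the same as for a closed manifold; compare [Go] and [Ku, §2]. We give the details.

**Algebraic entries.** Let $\pi:\widetilde{\mathbf G}\to\mathbf G$ be the simply connected covering. By highest weight theory, after conjugating $\rho$ we may assume that $d\rho$ is the differential of a representation $\tilde\rho:\widetilde{\mathbf G}\to\mathrm{SL}_n$ defined over $\overline{\mathbb Q}$. Conjugation does not change $\rho^*b_d$.

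We have $\rho\circ\pi=\tilde\rho$ on the connected group $\widetilde{\mathbf G}(\mathbb R)^0$, which maps onto $G$. Since $\pi$ is finite and defined over ℚ, every preimage of an element of $\Lambda$ is a $\overline{\mathbb Q}$-point. Hence $\rho(\Lambda)\subset\mathrm{SL}_n(\overline{\mathbb Q})$. By Theorem 2, the class $\rho_*\alpha\in H_d(\mathrm{SL}_n(\overline{\mathbb Q}))$ satisfies
$$\langle b_d,\rho_*\alpha\rangle=c_\rho\langle v,\alpha\rangle=c_\rho\operatorname{Vol}(N).\tag{5}$$

**Passage to K-theory.** We use two standard facts.

* Under block sum, $H_*(\mathrm{GL}(\overline{\mathbb Q}))$ is the free graded-commutative algebra on $K_{>0}(\overline{\mathbb Q})\otimes\mathbb Q$, embedded by the Hurewicz map. This is the Milnor–Moore theorem [MM, Appendix] for the H-space $B\mathrm{GL}(\overline{\mathbb Q})^+$; see [Lo].
* Under van Est's isomorphism, $b_d$ is the invariant form on $\mathrm{GL}_n(\mathbb C)/\mathrm U(n)$ given on Hermitian matrices by
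$$(A_1,\dots,A_d)\longmapsto\kappa_d\sum_{\tau\in\mathfrak S_d}\operatorname{sgn}(\tau)\operatorname{tr}(A_{\tau(1)}\cdots A_{\tau(d)}),$$
where the normalizing constant $\kappa_d$ is independent of $n$. The class is evaluated on K-theory through the Hurewicz map [Bu, Chapter 9].

By the first fact, we can write uniquely in $H_d(\mathrm{GL}(\overline{\mathbb Q}))$
$$\rho_*\alpha=\gamma(N)+\delta,$$
where $\gamma(N)\in K_d(\overline{\mathbb Q})\otimes\mathbb Q$ and $\delta$ is a sum of products $x\cdot y$ of classes of positive degree.

The trace is additive on block-diagonal matrices. So, by the second fact, block sum pulls $b_d$ back to $b_d\times1+1\times b_d$. For $x$ and $y$ of positive degree this gives
$$\langle b_d,x\cdot y\rangle=\langle b_d\times1+1\times b_d,\;x\times y\rangle=0 .$$
Thus $\langle b_d,\delta\rangle=0$, and (5) yields $\langle b_d,\gamma(N)\rangle=c_\rho\operatorname{Vol}(N)$. ∎

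## 6. Two complements

Neither is needed for the proofs above.

### The class lifts the relative fundamental class

Put $\Lambda_i=\Lambda\cap P_i$. We can choose the labels on $\widetilde M$ in $\Gamma$, with those on $H_i$ in $\Gamma_i$. We can then choose the labels on $S_i$ in $\Lambda_i$. With these choices, the bar chains of $m$ and the $e_i$ represent $[M,\partial M]$, and (2) holds already in the bar complex of $\Lambda_i$.

Formula (4) then shows that $\alpha$ and $[M,\partial M]$ have the same image in the relative homology of $\bigsqcup_iB\Lambda_i\to B\Lambda$. So $\rho_*\alpha$ lifts the pushed-forward relative fundamental class, as in the earlier constructions; compare [KKK, Proposition 7.1].

### The effect of the unipotence hypothesis

**Proposition 5.** *In case (A), suppose that $d$ is odd, $c_\rho\ne0$, and $\rho(\Gamma_i)$ is unipotent for some $i$. Then $X$ is a real hyperbolic space.*

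*Proof.* If $d\rho$ killed a simple factor, then $\rho$ would factor through a group whose symmetric space has dimension less than $d$. Van Est's theorem would then give $c_\rho=0$. So $d\rho$ is injective, and the adjoint representation embeds in $\rho\otimes\rho^*$. Since $G$ has trivial centre, it follows that $\Gamma_i$ consists of unipotent elements.

The Levi quotient $\mathbf P_i/\mathbf U_i$ of a minimal parabolic ℚ-subgroup is anisotropic modulo its centre. It therefore has no nontrivial rational unipotent elements, and so $\Gamma_i\subset\mathbf U_i(\mathbb R)$.

The group $\Gamma_i$ has cohomological dimension $d-1$, being the fundamental group of the closed aspherical manifold $\Gamma_i\backslash H_i$. It is discrete in the contractible group $\mathbf U_i(\mathbb R)$. Hence
$$d-1\le\dim\mathbf U_i\le d-\operatorname{rank}X,$$
where the second inequality comes from the Iwasawa decomposition. So $X$ has rank one. The only odd-dimensional symmetric spaces of noncompact type and rank one are the real hyperbolic spaces. ∎

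For an example of higher real rank, let $\mathbf G$ be the special unitary group of the form $x\bar z+y\bar y+z\bar x$ over $\mathbb Q(\sqrt2)$, where the bar is Galois conjugation. It has ℚ-rank one, and $G=\mathrm{SL}_3(\mathbb R)$, so $d=5$. The standard representation has $c_\rho\neq0$ [Ku, Theorem 3]. Theorem 1 gives a nonzero class $\gamma(N)\in K_5(\overline{\mathbb Q})\otimes\mathbb Q$, although the unipotence hypothesis fails at every cusp by Proposition 5.
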